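\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rR}{\mathrm{R}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trial}{\textsc{Trial}}
\newcommand{\walk}{\textsc{Walk}}
\newcommand{\prune}{\textsc{Prune}}

\begin{document}

\title{A subquadratic bound for the zero-error decision tree complexity\\
of monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the zero-error and the bounded-error randomized decision tree
complexities, $\rR_0$ and $\rR$, of monotone boolean functions. We prove that
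$\rR_0(f)=\Order(\rR(f)^{3/2})$ for every monotone $f$. This improves the
quadratic bound that follows from the work of Nisan (STOC'89). It also shows
that the nearly quadratic separation of Ambainis \emph{et al.} (J.~ACM, 2017)
cannot be achieved by a monotone function. Second, we prove that
$\rR_0(f)=\Order(\rR(f)\sqrt{\rC(f)}\log^3 n)$ for monotone $f$ on $n$
variables with certificate complexity $\rC(f)$. Both bounds come from
algorithms that erase input bits at random, and use a bounded-error algorithm
to decide which bits to keep.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A decision tree learns about an unknown input $x\in\{0,1\}^n$ one bit at a
time, and pays only for the bits it looks at. Its internal nodes name the
variable to be read next, and its leaves carry the answer. The
\emph{deterministic complexity} $\rD(f)$ of a function
$f:\{0,1\}^n\to\{0,1\}$ is the least depth of a tree that computes $f$.

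A \emph{randomized decision tree} is a probability distribution on such trees.
We write $\rR_\eps(f)$, for $0<\eps<1/2$, for the least $q$ such that some
distribution on trees of depth at most $q$ gives the right answer with
probability at least $1-\eps$ on every input, and we set
$\rR(f)=\rR_{1/3}(f)$. This is the bounded-error, or \emph{Monte Carlo},
complexity. The zero-error, or \emph{Las Vegas}, complexity $\rR_0(f)$ is the
least expected number of queries, on a worst input, of a randomized tree that
is never wrong. A Las Vegas algorithm may stop only when it has read a
\emph{certificate}, that is, a set of bits whose values force the value of
$f$. The \emph{certificate complexity} $\rC(f)$ is the least $k$ such that
every input has a certificate with at most $k$ bits.

For arbitrary total functions, the cost of removing error is known up to
logarithmic factors. Kulkarni and Tal~\cite{KT16}, sharpening a bound of
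Aaronson~\cite{Aar08}, showed that $\rR_0(f)=\Order(\rR(f)^2\log\rR(f))$.
Ambainis, Balodis, Belovs, Lee, Santha, and Smotrovs~\cite{ABB17} constructed
functions with $\rR_0(f)=\widetilde\Omega(\rR(f)^2)$. It was recently found
that even $\rC(f)$ can be nearly quadratic in $\rR(f)$~\cite{AIK26,BK26}.

Much of the study of randomized decision trees, however, concerns
\emph{monotone} functions, such as game trees, recursive majority, and monotone
graph properties. The separating functions above are not monotone. For monotone
$f$, Nisan~\cite{Nis91} proved that $\rC(f)=\Order(\rR(f))$. Hence a short
certificate always exists, and the difficulty lies in finding one. The general
inequality $\rD(f)\le\rC(f)^2$ (see~\cite{BdW02}) then gives
$\rR_0(f)=\Order(\rR(f)^2)$.

Better bounds are known for special families. Santha~\cite{San95} showed that
the two complexities have the same order for a class of read-once formulae that
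includes the NAND trees of Saks and Wigderson~\cite{SW86}. Al-Dhalaan and
Ben-David~\cite{AB26} proved that when a fixed function is composed with itself
repeatedly, the exponential growth rate of $\rR_0$ is the larger of the rates
of $\rR$ and $\rC$. So for a monotone base function, $\rR_0$ and $\rR$ grow at
the same rate. We know of no earlier bound with exponent below $2$ that holds
for all monotone functions. This leaves the question whether the quadratic gap
between Las Vegas and Monte Carlo algorithms can occur for a monotone function.

In this paper we show that it cannot.

\begin{theorem}
\label{thm-main}
For every monotone function $f:\{0,1\}^n\to\{0,1\}$ with $n\ge2$, we have
\[
\rR_0(f)\;=\;\Order\bigl(\rR(f)^{3/2}\bigr)
\qquad\text{and}\qquad
\rR_0(f)\;=\;\Order\bigl(\rR(f)\sqrt{\rC(f)}\,\log^3 n\bigr)\enspace,
\]
where the implied constants are absolute.
\end{theorem}

The first bound has no logarithmic factor and does not depend on $n$. The
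second is stronger when certificates are much shorter than $\rR(f)$. We do not
determine the optimal exponent: the theorem places it in the interval
$[1,3/2]$.

\textbf{The three-halves bound.}
Suppose that $f(x)=1$, and let $A$ be a Monte Carlo algorithm that makes $q$
queries. We keep a set $Q$ of positions known to hold a $1$, and erase every
other $1$ of $x$ independently. Our aim is to raise the erasure probability
from $0$ to $1$, while enlarging $Q$ so that $f$ remains likely to equal $1$.
At the end only $Q$ is left, and it is a certificate.

To take a step, we run $A$ on the partly erased input and add to $Q$ the ones
that it sees. With $q$ queries, $A$ can hardly notice a change of order
$1/\sqrt q$ in the erasure probability. An accepting run is therefore also a
plausible run at the next erasure probability. Since $A$ is correct there too,
the ones seen in this run must typically keep the value of $f$ at $1$. Thus
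$\Order(\sqrt q)$ steps suffice. Each step fails with a small constant
probability. We correct failures by moving back whenever $A$ rejects, which
avoids the logarithmic cost of amplifying $A$.

Two ingredients of this argument have well-known precedents. The
insensitivity of shallow trees to small changes of bias is a finite form of the
inequality of O'Donnell and Servedio~\cite{OS07}. Correcting errors by a walk
that backtracks is an idea of Feige, Raghavan, Peleg, and Upfal~\cite{FRPU94}.

\textbf{Small certificates.}
For the second bound we erase positions in a random order, stopping just
before the value of $f$ would change. Either many positions get erased, or many
of the remaining ones have become indispensable. This is the dichotomy behind
the parallel search algorithm of Karp, Upfal, and Wigderson~\cite{KUW88}. In
our setting, a single run of a Monte Carlo algorithm reads all the
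indispensable positions, and there are never more than $\rC(f)$ of them.

Certificates of monotone functions are also the subject
of~\cite{BKLT22,GM22}. There the input is known and the function is queried,
whereas here the function is known and the input is queried.

\textbf{Organization.}
Section~\ref{sec-prelim} reduces the problem to a search problem and collects
the facts that we need. The two bounds of Theorem~\ref{thm-main} are proved in
Sections~\ref{sec-walk} and~\ref{sec-prune}.

\section{Preliminaries}
\label{sec-prelim}

We identify an input with the subset of $[n]=\{1,\dots,n\}$ on which it equals
$1$. Throughout, $f$ is monotone, meaning that $y\subseteq x$ implies
$f(y)\le f(x)$. We assume that $f$ is not constant, and that no tree reads a
variable twice along a path. Taking the majority of independent runs gives
$\rR_\eps(f)=\Order(\rR(f)\log(1/\eps))$ for $\eps\le1/3$.

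\subsection{Witnesses and Pivotal Positions}

A \emph{witness} for $x$ is a set $Q\subseteq x$ with $f(Q)=1$. Let $\rC_1(f)$
be the largest size of an inclusion-minimal set $Q$ with $f(Q)=1$. The
\emph{dual} of $f$ is the monotone function $f^*(x)=1-f([n]\setminus x)$. It
satisfies $\rR(f^*)=\rR(f)$, and $\rC(f)=\max\{\rC_1(f),\rC_1(f^*)\}$.

A position $i$ is \emph{pivotal} for $y$ if $f(y)=1$ and
$f(y\setminus\{i\})=0$. The following facts are standard~\cite{Nis91}.

\begin{proposition}
\label{prop-pivotal}
Let $f(y)=1$.
\begin{enumerate}
\item If $y'\subseteq y$ and $f(y')=1$, then every position pivotal for $y$ is
pivotal for $y'$.
\item At most $\rC_1(f)$ positions are pivotal for $y$.
\item On input $y$, an algorithm with error at most $\eps$ reads each pivotal
position with probability at least $1-2\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from monotonicity. The second follows by taking $y'$ to
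be a minimal witness for $y$. For the third, run the algorithm on $y$ and on
$y\setminus\{i\}$ with the same coins. The acceptance probabilities differ by
at least $1-2\eps$, and the two runs are identical unless $i$ is read.
\end{proof}

\subsection{From Witnesses to Las Vegas Algorithms}

\begin{definition}[Finder]
A \emph{finder of cost $K$} for $f$ is a randomized algorithm that makes at
most $K$ queries on every input $x$, and either gives up or outputs a witness
for $x$. When $f(x)=1$, it outputs a witness with probability at least $1/2$.
\end{definition}

\begin{proposition}
\label{prop-finder}
If both $f$ and $f^*$ have finders of cost $K$, then $\rR_0(f)\le4K+1$.
\end{proposition}

\begin{proof}
In each round, run the finder for $f$ on $x$ and the finder for $f^*$ on
$[n]\setminus x$. A witness from the first proves that $f(x)=1$, and a witness
from the second proves that $f(x)=0$. A round costs at most $2K$ and produces a
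witness with probability at least $1/2$. If $n$ rounds produce none, read the
whole input. The expected cost is at most $4K+n2^{-n}$.
\end{proof}

Since $f$ is known, testing whether $f(Q)=1$ for an explicit set $Q$ needs no
queries. Both of our finders collect positions at which they have seen a $1$,
and end with this test. Their outputs are thus always valid.

\subsection{Decision Trees under Nearby Product Distributions}

\begin{lemma}
\label{lem-close}
Let $\mu$ and $\mu'$ be product distributions on $\{0,1\}^n$ under which bit
$i$ equals $1$ with probability $\cos^2a_i$ and $\cos^2a_i'$, respectively.
Suppose that $a_i,a_i'\in[0,\pi/2]$ and $|a_i-a_i'|\le\varphi\le\pi/2$ for all
$i$. Then for every deterministic tree of depth at most $q$, the distributions
of the leaf reached under $\mu$ and under $\mu'$ are at total variation
distance at most $\varphi\sqrt q$.
\end{lemma}

\begin{proof}
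Let $P$ and $P'$ be the two leaf distributions, and put
$\rho=\sum_\ell\sqrt{P(\ell)P'(\ell)}$. We claim that $\rho\ge\cos^q\varphi$.
This is clear for a tree with a single leaf. Otherwise, let the root read bit
$i$, and let $\rho_0,\rho_1$ be the corresponding sums for its two subtrees.
The subtrees do not read bit $i$, so by independence and induction on $q$,
\[
\rho\;=\;\rho_1\cos a_i\cos a_i'+\rho_0\sin a_i\sin a_i'
\;\ge\;\cos(a_i-a_i')\cos^{q-1}\varphi\;\ge\;\cos^q\varphi\enspace.
\]
Writing $|P-P'|=|\sqrt P-\sqrt{P'}|\,(\sqrt P+\sqrt{P'})$ and applying the
Cauchy--Schwarz inequality, we get
\[
\frac12\sum_\ell|P(\ell)-P'(\ell)|\;\le\;\sqrt{1-\rho^2}
\;\le\;\sqrt{1-(1-\sin^2\varphi)^q}\;\le\;\sqrt q\,\sin\varphi
\;\le\;\varphi\sqrt q\enspace.\qedhere
\]
\end{proof}

\section{The Three-Halves Bound}
\label{sec-walk}

In this section $A$ is a randomized tree for $f$ with error at most
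$\eps=1/400$ and depth at most $q=\rR_\eps(f)$. Note that
$1\le q=\Order(\rR(f))$. Let $T=\lceil32\sqrt q\,\rceil$. For every integer
$t$, which we call a \emph{level}, define the retention probability
\[
\theta_t\;=\;
\begin{cases}
1 & \text{if } t\le0\enspace,\\
\cos^2\bigl(\frac{\pi t}{2T}\bigr) & \text{if } 0<t<T\enspace,\\
0 & \text{if } t\ge T\enspace.
\end{cases}
\]

For the analysis, fix an input $x$ with $f(x)=1$. Given $Q\subseteq x$, let
$\cD(Q,t)$ be the distribution of $Q\cup(x\cap M)$, where $M$ contains each
element of $[n]$ independently with probability $\theta_t$. Set
\[
p(Q,t)\;=\;\Pr_{z\sim\cD(Q,t)}[\,f(z)=1\,]\enspace.
\]
By monotonicity, $p(Q,t)$ is nondecreasing in $Q$ and nonincreasing in $t$.
Moreover,
\begin{equation}
\label{eq-ends}
p(Q,t)=1\quad\text{for } t\le0\enspace,\qquad\qquad
p(Q,t)=f(Q)\quad\text{for } t\ge T\enspace.
\end{equation}

\begin{definition}[Safe pair]
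The pair $(Q,t)$ is \emph{safe} if $p(Q,t)\ge9/10$.
\end{definition}

The finder does not know $x$, and so cannot in general tell which pairs are
safe. The notion is used only in the analysis.

\subsection{One Trial}

The subroutine $\trial$ (Algorithm~\ref{alg-trial}) runs $A$ on a sample from
$\cD(Q,t)$, and records the ones that $A$ sees. It makes at most $q$ queries to
$x$. If $Q\subseteq x$, the set $Q'$ that it returns satisfies
$Q\subseteq Q'\subseteq x$.

\begin{algorithm}[ht]
\caption{$\trial(Q,t)$: run $A$ on a partly erased copy of $x$.}
\label{alg-trial}
\begin{algorithmic}
\State Choose $M\subseteq[n]$, including each position independently with
probability $\theta_t$
\State Run $A$ with fresh coins, answering a query to position $i$ with
\State \qquad $1$ if $i\in Q$, \quad $x_i$ if $i\in M\setminus Q$, \quad
$0$ otherwise
\State Let $Q'$ be the union of $Q$ and the set of queries answered with $1$
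\State \Return $Q'$ and the verdict of $A$ (accept or reject)
\end{algorithmic}
\end{algorithm}

The next lemma is the main step. Its first part says that accepting runs
rarely fail to secure the \emph{next} level, whether or not the current level
is safe.

\begin{lemma}
\label{lem-trial}
For every $Q\subseteq x$ and every integer $t$, the following hold for
$\trial(Q,t)$.
\begin{enumerate}
\item The probability that it accepts and $(Q',t+1)$ is not safe is at most
$3/40$.
\item If $(Q,t)$ is safe, the probability that it rejects is at most $1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the second part, a rejection means that $f$ is $0$ on the sample or that
$A$ errs. This has probability at most $1/10+\eps\le1/8$.

We turn to the first part. Let $B$ be a deterministic tree in the support of
$A$. For a leaf $\ell$ of $B$, let $Q_\ell$ be the union of $Q$ and the
positions answered with $1$ on the path to $\ell$. Call $\ell$
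\emph{misleading} if it accepts, $Q_\ell\subseteq x$, and $(Q_\ell,t+1)$ is not
safe. For $u\in\{t,t+1\}$, let $m_u$ be the probability of reaching a
misleading leaf when $B$ is drawn from $A$ and, independently, $z$ is drawn
from $\cD(Q,u)$. We have to bound $m_t$, and we begin with $m_{t+1}$.

Fix $B$, draw $z$ from $\cD(Q,t+1)$, and condition on reaching a misleading
leaf $\ell$ of positive probability. The positions on the path to $\ell$ are
now fixed. The others remain independent, with their original distributions.
Form $z'$ from $z$ as follows: take each position of $x$ that was answered with
$0$ on the path, and add it to $z$ independently with probability
$\theta_{t+1}$. Then $z\subseteq z'$, and $z'$ has distribution
$\cD(Q_\ell,t+1)$. Hence
\[
\Pr[\,f(z)=0\mid z\text{ reaches }\ell\,]\;\ge\;1-p(Q_\ell,t+1)\;>\;\frac1{10}
\enspace.
\]
Since $\ell$ accepts, $B$ is wrong whenever $z$ reaches $\ell$ and $f(z)=0$.
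On the other hand, $A$ errs with probability at most $\eps$ on every input, and
$z$ is independent of $B$. Summing over misleading leaves and averaging over
$B$ gives $m_{t+1}/10\le\eps$, that is,
\begin{equation}
\label{eq-next}
m_{t+1}\;\le\;\frac1{40}\enspace.
\end{equation}

The product distributions $\cD(Q,t)$ and $\cD(Q,t+1)$ agree on the positions
outside $x\setminus Q$. On the positions of $x\setminus Q$ their biases are
$\theta_t$ and $\theta_{t+1}$. So Lemma~\ref{lem-close} applies to each tree
$B$ with $\varphi=\pi/(2T)$. Averaging over $B$ and using Eq.~(\ref{eq-next}),
we obtain
\[
m_t\;\le\;m_{t+1}+\frac{\pi\sqrt q}{2T}\;\le\;\frac1{40}+\frac\pi{64}
\;\le\;\frac3{40}\enspace.\qedhere
\]
\end{proof}

\subsection{A Walk on the Levels}

The finder $\walk$ (Algorithm~\ref{alg-walk}) moves up one level after an
accepting trial, and down one level after a rejecting trial. It never removes a
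position from $Q$.

\begin{algorithm}[ht]
\caption{$\walk$: search for a witness for $x$.}
\label{alg-walk}
\begin{algorithmic}
\State $Q\gets\emptyset$, \ $t\gets0$
\For{$5T$ rounds}
  \State Run $\trial(Q,t)$, and replace $Q$ by the set that it returns
  \State \textbf{if} the trial accepted \textbf{then} $t\gets t+1$
  \textbf{else} $t\gets t-1$
\EndFor
\State \textbf{if} $f(Q)=1$ \textbf{then} output $Q$ \textbf{else} give up
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm-walk}
$\walk$ is a finder for $f$ of cost at most $165\,q^{3/2}$.
\end{theorem}

\begin{proof}
The number of queries is at most $5Tq\le165\,q^{3/2}$. It remains to show that
on our fixed input $x$, the final set satisfies $f(Q)=1$ with probability at
least $1/2$.

Define the \emph{frontier} of $Q$ by
\[
F(Q)\;=\;\sup\{\,t:(Q,t)\text{ is safe}\,\}\enspace.
\]
Then $(Q,t)$ is safe exactly when $t\le F(Q)$, and $F$ is nondecreasing in $Q$.
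By Eq.~(\ref{eq-ends}), $F(Q)=\infty$ if $f(Q)=1$, and $0\le F(Q)<T$ otherwise.
We measure progress with the potential
\[
\Psi(Q,t)\;=\;\min\{\,t,\;2F(Q)-t\,\}\enspace.
\]
Initially $\Psi=0$. We always have $\Psi(Q,t)\le F(Q)$, so a potential of at
least $T$ implies that $f(Q)=1$. Enlarging $Q$ cannot decrease $\Psi$, and a
unit change in $t$ changes $\Psi$ by at most $1$. Thus no round decreases
$\Psi$ by more than $1$.

Consider a round that starts at $(Q,t)$ and whose trial returns $Q'$. Call it
\emph{unlucky} if the trial accepts and $(Q',t+1)$ is not safe, or if the trial
rejects and $(Q,t)$ is safe. By Lemma~\ref{lem-trial}, whatever happened in
earlier rounds, this has probability at most $3/40+1/8=1/5$. We claim that
every other round increases $\Psi$ by at least $1$. There are two cases.

If the trial accepts, then $(Q',t+1)$ is safe, so $F(Q')\ge t+1$. Hence
\[
\Psi(Q',t+1)\;=\;t+1\;\ge\;\Psi(Q,t)+1\enspace.
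\]
If the trial rejects, then $(Q,t)$ is not safe, so $t-1\ge F(Q)$. Hence
\[
\Psi(Q',t-1)\;\ge\;\Psi(Q,t-1)\;=\;2F(Q)-t+1\;=\;\Psi(Q,t)+1\enspace.
\]
This proves the claim.

Let $U$ be the number of unlucky rounds. The final potential is at least
$5T-2U$. The expectation of $U$ is at most $T$, so by Markov's inequality
$U\le2T$ with probability at least $1/2$. In that event the final potential is
at least $T$, and therefore $f(Q)=1$.
\end{proof}

Applying Theorem~\ref{thm-walk} to $f$ and to $f^*$, and then
Proposition~\ref{prop-finder}, gives the first bound of
Theorem~\ref{thm-main}.

\section{Functions with Small Certificates}
\label{sec-prune}

We now give a finder that needs only about $\sqrt{\rC_1(f)}$ runs of a Monte
Carlo algorithm. In contrast to Section~\ref{sec-walk}, erasures are permanent.
A position that becomes pivotal then stays pivotal, which lets us count these
positions.

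Set
\[
s=\bigl\lceil\sqrt{\rC_1(f)}\,\bigr\rceil\enspace,\qquad
G=\frac{\rC_1(f)}s+4s\ln n+1\enspace,\qquad
J=\lfloor8G\rfloor+1\enspace,\qquad
L=\lceil\log_2(n+1)\rceil+1\enspace.
\]
In this section $A$ is a randomized tree for $f$ with error at most
$\delta=1/(8nJL)$. Since $\rC_1(f)\le n$, we have
$\log(1/\delta)=\Order(\log n)$, and we may take $A$ to have depth
$\Order(\rR(f)\log n)$.

The finder $\prune$ (Algorithm~\ref{alg-prune}) maintains two disjoint sets:
$Q$, which consists of known ones of $x$, and $W$, which consists of positions
not yet decided. Its \emph{current input} is $y=Q\cup(x\cap W)$. A query to $y$,
or to $y$ with specified positions erased, can be answered with at most one
query to $x$. Every call to $A$ uses fresh coins.

\begin{algorithm}[ht]
\caption{$\prune$: search for a witness for $x$.}
\label{alg-prune}
\begin{algorithmic}
\State $Q\gets\emptyset$, \ $W\gets[n]$
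\For{at most $J$ phases}
  \State \emph{Keep:} run $A$ on $y$; remove from $W$ each position $i\in W$
  that $A$ reads,
  \State \qquad and add it to $Q$ if $x_i=1$
  \If{$|W|\le8s$}
    \State Read all of $W$, add its ones to $Q$, and leave the loop
  \EndIf
  \State \emph{Erase:} list $W$ in a uniformly random order $w_1,\dots,w_m$,
  and let $y_j=y\setminus\{w_1,\dots,w_j\}$
  \State \qquad use binary search with $A$ to find the largest
  $k\in\{0,\dots,m\}$ with $f(y_k)=1$
  \State \qquad remove $w_1,\dots,w_k$ from $W$
\EndFor
\State \textbf{if} $f(Q)=1$ \textbf{then} output $Q$ \textbf{else} give up
\end{algorithmic}
\end{algorithm}

Fix $x$ with $f(x)=1$. We first analyze an \emph{ideal process}, which differs
from $\prune$ in three ways. Its keep step also moves to $Q$ any position of
$W$ that is pivotal for $y$ and was missed by $A$. Its erase step always finds
the correct $k$. Finally, it has no limit on the number of phases.

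In the ideal process, a keep step leaves $y$ unchanged, and an erase step
replaces $y$ by $y_k$. So $y$ only shrinks, and $f(y)=1$ throughout. On leaving
the loop we have $Q=y$, so the process outputs a witness.

Whenever $f(y_j)=1$, let $r_j$ be the number of positions among
$w_{j+1},\dots,w_m$ that are pivotal for $y_j$. Call an erase step \emph{long}
if $k\ge m/(4s)$, and \emph{rich} if $r_k\ge s$.

\begin{lemma}
\label{lem-progress}
In the ideal process, at most $G$ erase steps are long or rich. Conditioned on
the history before it, each erase step is long or rich with probability at
least $1/2$.
\end{lemma}

\begin{proof}
At the start of an erase step, no position of $W$ is pivotal for $y$. A rich
step thus creates at least $s$ new pivotal positions. By
Proposition~\ref{prop-pivotal}, these remain pivotal, and there are at most
$\rC_1(f)$ pivotal positions in all. So at most $\rC_1(f)/s$ steps are rich.
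A long step multiplies $|W|$ by at most $1-1/(4s)$. Since $|W|$ is initially
$n$ and exceeds $1$ before every erase step, at most $4s\ln n+1$ steps are
long. This proves the first claim.

Suppose that a step is neither long nor rich. Then for some $j<m/(4s)$, namely
$j=k$, we have $f(y_j)=1$ and $r_j<s$, and $w_{j+1}$ is pivotal for $y_j$. Fix
$j<m/(4s)$ and condition on $w_1,\dots,w_j$. This determines $y_j$ and $r_j$,
and leaves $w_{j+1}$ uniform among $m-j\ge3m/4$ positions. The event above
therefore has probability at most $4s/(3m)$ for this $j$. As $m>8s$, the number
of choices for $j$ is at most $m/(4s)+1\le3m/(8s)$. By the union bound, the
step is neither long nor rich with probability at most $1/2$.
\end{proof}

\begin{theorem}
\label{thm-prune}
$\prune$ is a finder for $f$ of cost
$\Order\bigl(\rR(f)\sqrt{\rC_1(f)}\,\log^3 n\bigr)$.
\end{theorem}

\begin{proof}
There are at most $J=\Order(\sqrt{\rC_1(f)}\log n)$ phases, each with at most
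$L=\Order(\log n)$ calls to $A$. At most $8s$ further queries are made on
leaving the loop. This gives the stated cost.

Let $X$ be the number of erase steps of the ideal process. By the second claim
of Lemma~\ref{lem-progress}, the expected number of long or rich steps is at
least half the expectation of $X$. By the first claim, the expectation of $X$
is then at most $2G$. So with probability at least $3/4$ we have $X\le8G$, and
the ideal process leaves the loop within $J$ phases.

Now run $\prune$ and the ideal process with the same random choices. They agree
during the first $J$ phases unless a call in an erase step gives a wrong
answer, or a call in a keep step misses a pivotal position. Conditioned on
agreement so far, the first event has probability at most $\delta$ for each
call. The second has probability at most $2n\delta$, by
Proposition~\ref{prop-pivotal}. So the two processes disagree with probability
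at most $JL\cdot2n\delta=1/4$. Hence $\prune$ outputs a witness with
probability at least $1/2$.
\end{proof}

Applying Theorem~\ref{thm-prune} to $f$ and to $f^*$, and then
Proposition~\ref{prop-finder}, gives the second bound of
Theorem~\ref{thm-main}.

\section{Concluding remarks}

We have shown that a Monte Carlo algorithm with $q$ queries for a monotone
function can be turned into a Las Vegas algorithm with $\Order(q^{3/2})$
expected queries. The conversion uses the given algorithm only through its
queries and verdicts. It applies equally to functions that become monotone
after some of their variables are negated.

Neither monotonicity nor totality can be dropped. The functions
of~\cite{ABB17} are counterexamples without monotonicity. Without totality,
consider majority under the promise that the input has weight at most $n/3$ or
at least $2n/3$. It has constant Monte Carlo complexity and linear Las Vegas
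complexity. Totality enters our first proof in Eq.~(\ref{eq-next}), where $A$
must be correct on erased copies of $x$ at every level.

Several questions remain open.
\begin{enumerate}
\item Is $\rR_0(f)\le\rR(f)^{1+o(1)}$ for all monotone $f$, or is there a
polynomial separation?
\item Both finders erase all undecided positions at the same rate. Can rates
that depend on the answers seen so far reduce the number of runs?
\item Can the factor $\log^3 n$ be removed from the second bound? The resulting
inequality would contain both parts of Theorem~\ref{thm-main}.
\end{enumerate}

\begin{thebibliography}{FRPU94}

\bibitem[Aar08]{Aar08}
S.~Aaronson.
Quantum certificate complexity.
\emph{Journal of Computer and System Sciences}, 74(3):313--322, 2008.

\bibitem[AB26]{AB26}
B.~Al-Dhalaan and S.~Ben-David.
Monte Carlo to Las Vegas for recursively composed functions.
arXiv:2601.08073, 2026.

\bibitem[ABB$^+$17]{ABB17}
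A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, and J.~Smotrovs.
Separations in query complexity based on pointer functions.
\emph{Journal of the ACM}, 64(5):32:1--32:24, 2017.

\bibitem[AIK26]{AIK26}
A.~Ambainis, J.~Iraids, and M.~Kokainis.
Near-optimal separations of certificate complexity from randomized and quantum
query complexity.
arXiv:2609.11664, 2026.

\bibitem[BdW02]{BdW02}
H.~Buhrman and R.~de~Wolf.
Complexity measures and decision tree complexity: a survey.
\emph{Theoretical Computer Science}, 288(1):21--43, 2002.

\bibitem[BK26]{BK26}
S.~Ben-David and R.~Kothari.
Randomized query complexity can beat certificate complexity.
arXiv:2609.15063, 2026.

\bibitem[BKLT22]{BKLT22}
G.~Blanc, C.~Koch, J.~Lange, and L.-Y.~Tan.
The query complexity of certification.
In \emph{Proceedings of STOC}, 2022. arXiv:2201.07736.

\bibitem[FRPU94]{FRPU94}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
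Computing with noisy information.
\emph{SIAM Journal on Computing}, 23(5):1001--1018, 1994.

\bibitem[GM22]{GM22}
M.~Gupta and N.~S.~Manoj.
An optimal algorithm for certifying monotone functions.
arXiv:2204.01224, 2022.

\bibitem[KT16]{KT16}
R.~Kulkarni and A.~Tal.
On fractional block sensitivity.
\emph{Chicago Journal of Theoretical Computer Science}, 2016.

\bibitem[KUW88]{KUW88}
R.~M.~Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
\emph{Journal of Computer and System Sciences}, 36(2):225--253, 1988.

\bibitem[Nis91]{Nis91}
N.~Nisan.
CREW PRAMs and decision trees.
\emph{SIAM Journal on Computing}, 20(6):999--1007, 1991.
Preliminary version in STOC 1989.

\bibitem[OS07]{OS07}
R.~O'Donnell and R.~A.~Servedio.
Learning monotone decision trees in polynomial time.
\emph{SIAM Journal on Computing}, 37(3):827--844, 2007.

\bibitem[San95]{San95}
M.~Santha.
On the Monte Carlo boolean decision tree complexity of read-once formulae.
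\emph{Random Structures \& Algorithms}, 6(1):75--87, 1995.

\bibitem[SW86]{SW86}
M.~Saks and A.~Wigderson.
Probabilistic boolean decision trees and the complexity of evaluating game
trees.
In \emph{Proceedings of FOCS}, pages 29--38, 1986.

\end{thebibliography}

\end{document}
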